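\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathfrak M}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Herz--Schwartz type theorems for operator synthesis\\ and tensor algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the problems of operator synthesis and of spectral synthesis in the Varopoulos algebra for curved submanifolds of a product $X\times Y$, without any assumption of symmetry. If the sections have dimension $d$, such a set is synthetic exactly when $d\le1$, and the product of any $[d/2]+1$ functions vanishing on it can be synthesized, however irregular they are. For transversal families with a fractal set of parameters we give an exact criterion in terms of Hausdorff measure. We deduce that every closed subanalytic subset of $\R^2\times\R^m$ is synthetic in both senses, and we compute the ascent of the corresponding multiplication operators.
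\end{abstract}

\section{Introduction.}

The first set of spectral non-synthesis, found by Schwartz \cite{schwartz}, was the unit sphere in $\R^3$. Herz \cite{herz} proved that the circle in $\R^2$ is synthetic. For the sphere in $\R^n$, Varopoulos \cite{var1} showed that any $[(n+1)/2]$ functions of the Fourier algebra that vanish on it have a synthesizable product. Domar \cite{domar1} carried these results over to hypersurfaces of non-zero Gaussian curvature; see also M\"uller \cite{muller} and Guo \cite{guo}.

Each of these results has two halves. One is a theorem of Beurling--Pollard type, which deals with smooth functions. The other passes from smooth functions to arbitrary ones. The second half depends on the geometry of the set, and it fails for some $C^\infty$ curves \cite{domar2}.

The same questions arise for subsets of a product $X\times Y$, in Arveson's operator synthesis \cite{arv} and in the tensor algebras of Varopoulos \cite{var2}. Shulman and Turowska \cite{st3} supplied the first half in both settings and used it to bound the ascent of linear operator equations. As far as we know, the second half has been available only for two kinds of sets. The first kind are flat sets, such as those of finite width \cite{arv,st1,tod}. The second kind come from groups, by transference \cite{lt1} or by averaging over orbits \cite{km,lt2,ps}. A typical hypersurface $F(x,y)=0$ is of neither kind. The set of pairs of points at a given distance on a Riemannian surface is an example.

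Here we prove the second half with no group present. Section 2 contains the main estimate: averaging along a transversal family of fibrations is uniformly bounded on both tensor products. The averaging is modelled on Domar's. His proof treats one character at a time, which needs translation invariance. We use two pointwise Bessel inequalities instead.

In Section 3 we solve the synthesis problem for such families. The set of parameters may be any compact set $\Omega\subset\R^d$. Synthesis in the Varopoulos algebra holds if and only if $\Omega$ has two-dimensional Hausdorff measure zero. When it fails, we find the exact number of factors needed to synthesize a product.

Section 4 treats submanifolds that satisfy the standard curvature condition of integral geometry. For them we obtain the full analogue of the theorems of Herz, Schwartz, Varopoulos and Domar.

In Section 5 we remove all assumptions of curvature and regularity when one factor is a plane: \emph{every closed subanalytic subset of $\R^2\times\R^m$, in particular every closed semialgebraic set, is synthetic for the Varopoulos algebra and operator synthetic for absolutely continuous measures.} This is false in $\R^3\times\R^3$, and it is false for $C^\infty$ hypersurfaces.

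The last section gives applications. The ascent bounds of \cite{st3} require a H\"older condition on the symbol of the equation. For the sets above we show that no such condition is needed, and we find the ascent exactly. We also extend Domar's theorem to all Lie groups.

\section{Averaging along a transversal family.}

We begin with the terminology, following \cite{arv,eks,st1}. Let $X$ and $Y$ be second countable locally compact Hausdorff spaces. The letter $\A$ stands for either of the projective tensor products
$$V=C_0(X)\hat\otimes C_0(Y),\qquad \Gamma=L_2(X,\mu)\hat\otimes L_2(Y,\nu),$$
where $\mu,\nu$ are Radon measures. Accordingly, $\|u\|$ is the uniform norm or the $L_2$-norm of a function on one factor. Elements of $\Gamma$ are functions defined off a marginally null set, that is, a subset of $(X_0\times Y)\cup(X\times Y_0)$ with $\mu(X_0)=\nu(Y_0)=0$. Their vanishing on a set is understood modulo such sets. The dual $V^*$ consists of bimeasures, and $\Gamma^*=B(L_2(X),L_2(Y))$.

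A \emph{multiplier} of $V$ will mean an element of $C_b(X)\hat\otimes C_b(Y)$. A multiplier of $\Gamma$ is a function $\sum a_i(x)b_i(y)$ with $\sum|a_i|^2$ and $\sum|b_i|^2$ essentially bounded. Multipliers act on $\A^*$ by $\langle F\cdot T,\Psi\rangle=\langle T,F\Psi\rangle$.

Let $E\subset X\times Y$ be closed. A functional $T\in\A^*$ is \emph{supported} in $E$ if $\langle T,u\otimes v\rangle=0$ whenever $\supp u\times\supp v$ is compact and misses $E$. These functionals form the space $\M_{max}(E)$. Its subspace $\M_{min}(E)$ is the annihilator of all elements of $\A$ that vanish on $E$. The set $E$ is \emph{synthetic for} $\A$ if the two spaces coincide. This is spectral synthesis when $\A=V$ and operator synthesis when $\A=\Gamma$.

Both spaces are weak* closed and invariant under multipliers. By a partition of unity, it therefore suffices to test synthesis on functionals supported in small rectangles, and only the part of $E$ near the rectangle matters. Operator synthesis passes from $\mu,\nu$ to measures absolutely continuous with respect to them: multiply by the square roots of the densities.

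We use three standard facts.
\begin{itemize}
\item[(A)] (Grothendieck; see \cite{pisier}.) Every $T\in V^*$ is continuous in the norm of $\Gamma$ for some probability measures $\mu,\nu$. Also
$$\Big\|\sum f_i\otimes g_i\Big\|_V\le K_G\Big\|\sum|f_i|^2\Big\|_\infty^{1/2}\Big\|\sum|g_i|^2\Big\|_\infty^{1/2}.$$
\item[(B)] (\cite{st1,tod}.) If $K,K'$ are compact and $f,g$ are continuous maps into $\R^k$, then $\{(x,y)\in K\times K':f(x)=g(y)\}$ is synthetic for $V$, and for $\Gamma$ with any measures.
\item[(C)] If $f,g$ are continuous maps into $\R^k$ and $b\in C_c^\infty(\R^k)$, then multiplication by $b(f(x)-g(y))$ is bounded on $\A$, with a bound depending only on $b$. This follows from Fourier inversion.
\end{itemize}

Until the end of Section 3, $\Omega\subset\R^d$ is a non-empty compact set, $X=\Omega\times\R^k$, and $Y\subset\R^m$ is a non-empty bounded open set. We write $x=(\omega,t)$. If $\A=\Gamma$, then $Y$ carries Lebesgue measure and $d\mu=d\kappa(\omega)\,dt$, where $\kappa\ne0$ is an arbitrary finite positive measure on $\Omega$.

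Let $\varphi:\Omega\times Y\to\R^k$ be $C^\infty$ in $y$. We assume that each derivative $\partial_y^\gamma\varphi$, including $\varphi$ itself, is bounded, and is Lipschitz in $\omega$ uniformly in $y$. For $w=(\omega,\tau)\in\Omega\times\R^k$ put $p_w(y)=\tau\cdot\varphi(\omega,y)$.

\begin{definition}\rm
The family $\varphi$ is \emph{transversal} if there is $c>0$ such that
\begin{equation}\label{trans}
|\nabla(p_w-p_{w'})(y)|\ge c\,\big(|\tau-\tau'|+|\tau|\,|\omega-\omega'|\big)
\end{equation}
for all $w=(\omega,\tau)$, $w'=(\omega',\tau')$ and $y\in Y$.
\end{definition}

The name comes from a related condition in the theory of projections \cite{pes}. We fix a transversal family and study the set
$$E=\{(\omega,t,y): t=\varphi(\omega,y)\}.$$
Choose $y_0\in Y$ and put $\eta(w)=\nabla p_w(y_0)$. This is linear in $\tau$, and $c|\tau|\le|\eta(w)|\le C|\tau|$. Every derivative of $p_w-p_{w'}$ is at most a constant times the bracket in (\ref{trans}). Hence, for all $y$ and $\gamma$,
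\begin{equation}\label{comp}
|\nabla(p_w-p_{w'})(y)|\ge c'|\eta(w)-\eta(w')|,\qquad
|\partial^\gamma(p_w-p_{w'})(y)|\le C_\gamma|\eta(w)-\eta(w')|.
\end{equation}

Let $\K$ be the space of continuous compactly supported functions on $X\times Y$ whose derivatives of all orders in $(t,y)$ are continuous.

\begin{lemma}\label{fourier}
The space $\K$ is dense in $\A$, and for $\Psi\in\K$
$$\|\Psi\|_\A\le C\Big\|\sup_{y\in Y,\ |\gamma|\le m+1}|\partial_y^\gamma\Psi(\cdot,y)|\Big\|.$$
For $\Gamma$ this holds with any Radon measure on $X$ and any finite measure on $Y$.
\end{lemma}

\begin{proof}
Expand $\Psi$ in a Fourier series in $y$ on a cube containing $\overline Y$. The coefficient $a_n(x)$ is at most $C(1+|n|)^{-m-1}$ times the supremum above. Multiply the series by a function $\chi\in C_c^\infty(Y)$ with $0\le\chi\le1$ and $\chi\Psi=\Psi$. This gives the estimate. Density is clear.
\end{proof}

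The series in this proof consists of elementary tensors from $\K$, and it converges uniformly with all derivatives in $(t,y)$. So the formulas below extend from elementary tensors to all of $\K$.

Fix $\chi\in C_c^\infty(Y)$ and a smooth function $\psi\ge0$ with integral $1$, supported in the unit ball of $\R^m$. For small $\e>0$ define $S_\e:\K\to\K$ by
$$S_\e\Psi(\omega,t,y)=\chi(y)\int\psi(s)\,\Psi\big(\omega,\ t+\varphi(\omega,y+\e s)-\varphi(\omega,y),\ y+\e s\big)\,ds.$$
This is an average over motions that preserve $E$. These motions mix $x$ and $y$, so there is no reason for them to be bounded on $\A$ individually.

\begin{lemma}\label{main}
For small $\e$ the maps $S_\e$ extend to uniformly bounded operators on $\A$, and $S_\e\Psi\to\chi\Psi$ as $\e\to0$ for every $\Psi\in\A$.
\end{lemma}

\begin{proof}
For $\Psi\in\K$ the convergence follows from Lemma \ref{fourier}. It therefore suffices to prove that $\|S_\e(u\otimes v)\|_\A\le C\|u\|\|v\|$ when $u\otimes v\in\K$. Constants below do not depend on $\e$. Write $u(\omega,t)=\int\hat u(\omega,\tau)e^{i\tau\cdot t}d\tau$. Then
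\begin{equation}\label{symbol}
S_\e(u\otimes v)=\chi(y)\iint\psi(s)\,\hat u(w)\,e^{i\tau\cdot t}\,e^{i(p_w(y+\e s)-p_w(y))}\,v(y+\e s)\,d\tau\,ds.
\end{equation}

We first separate the variables. Take $\beta\in C_c^\infty(\R^m)$ with $\sum_{l\in\mathbb Z^m}\beta(\cdot-l)=1$, and put
$$W_l=\{w:\e\eta(w)-l\in\supp\beta\}.$$
From now on $l$ runs over the indices with $W_l\neq\emptyset$. Choose $w_l\in W_l$, and set $p_l=p_{w_l}$ and
$$q_l(w,y,s)=(p_w-p_l)(y+\e s)-(p_w-p_l)(y)=\e\int_0^1s\cdot\nabla(p_w-p_l)(y+a\e s)\,da.$$
For $w\in W_l$ we have $|\eta(w)-\eta(w_l)|\le C/\e$. By (\ref{comp}), all derivatives of $q_l$ in $(y,s)$ are bounded for $w\in W_l$, $y\in\supp\chi$ and $|s|\le2$. Moreover $q_l$ is affine in $\tau$, and
$$\e^{-1}\nabla_\tau q_l=\e^{-1}\big(\varphi(\omega,y+\e s)-\varphi(\omega,y)\big)$$
also has bounded derivatives in $(y,s)$.

Let $\psi_1$ be smooth, supported in $|s|<2$ and equal to $1$ on $\supp\psi$. Expand in a Fourier series in $(y,s)$ on a fixed cube:
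$$\chi(y)\psi_1(s)\beta(\e\eta(w)-l)e^{iq_l(w,y,s)}=\sum_{n\in\mathbb Z^{2m}}b_{l,n}(w)\,e'_n(y)\,e''_n(s).$$
Here $e_n',e_n''$ are unimodular exponentials. The function $b_{l,n}$ is continuous and supported in $W_l$, and
\begin{equation}\label{coef}
|(\e^{-1}\partial_\tau)^\gamma b_{l,n}|\le C_\gamma\lambda_n,\qquad\lambda_n=(1+|n|)^{-2m-1}.
\end{equation}
Choose $\chi_1\in C_c^\infty(Y)$ with $0\le\chi_1\le1$ and $\chi_1\chi=\chi$. Then (\ref{symbol}) becomes
$$S_\e(u\otimes v)=\sum_n\sum_lf_{l,n}\otimes g_{l,n},$$
where
\begin{align*}
f_{l,n}(\omega,t)&=\int b_{l,n}(\omega,\tau)\,\hat u(\omega,\tau)\,e^{i\tau\cdot t}\,d\tau,\\
g_{l,n}(y)&=\chi_1(y)\,e'_n(y)\,e^{-ip_l(y)}\int\psi(s)\,e^{ip_l(y+\e s)}\,e_n''(s)\,v(y+\e s)\,ds.
\end{align*}
The series converges absolutely in $\A$, because $\hat u$ decreases rapidly in $\tau$ and $|l|\le C(1+\e|\tau|)$ on $W_l$.

Next we estimate the functions $g_{l,n}$. Fix $y\in\supp\chi_1$ and put
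$$\Lambda=\e|\eta(w_l)-\eta(w_{l'})|\ge|l-l'|-C.$$
By (\ref{comp}), the function $s\mapsto(p_l-p_{l'})(y+\e s)$ has gradient of length at least $c'\Lambda$. Its derivatives of each positive order are $O(\Lambda)$. Integration by parts gives
$$\Big|\int\psi(s)\,e^{i(p_l-p_{l'})(y+\e s)}ds\Big|\le C(1+|l-l'|)^{-m-1}.$$
By Schur's test, the Gram matrix of the functions $s\mapsto e^{ip_l(y+\e s)}$ in $L_2(\psi\,ds)$ is uniformly bounded on $\ell_2$. So these functions satisfy Bessel's inequality, and
\begin{equation}\label{besg}
\sum_l|g_{l,n}(y)|^2\le C\chi_1(y)^2\int\psi(s)|v(y+\e s)|^2ds.
\end{equation}

The estimate for $f_{l,n}$ is the familiar one for the square function over equal cubes (cf.\ \cite{cordoba}). Fix $\omega,t,n$ and put
$$c_l(\sigma)=(1-\Delta_\sigma)^k\,b_{l,n}(\omega,\sigma/\e),\qquad U(z)=(1+|z|^2)^{-k}u(\omega,t-\e z).$$
A change of variables gives
$$f_{l,n}(\omega,t)=(2\pi)^{-k}\int c_l(\sigma)\Big(\int U(z)e^{i\sigma\cdot z}dz\Big)d\sigma.$$
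By (\ref{coef}), $|c_l|\le C\lambda_n$. The supports of the $c_l$ have bounded overlap. They also have bounded diameter, since $|\eta(\omega,\sigma)|\ge c|\sigma|$. The Cauchy--Schwarz inequality and Plancherel's theorem now give
\begin{equation}\label{besf}
\sum_l|f_{l,n}(\omega,t)|^2\le C\lambda_n^2\int\frac{|u(\omega,t-\e z)|^2}{(1+|z|^2)^{2k}}\,dz.
\end{equation}

If $\A=\Gamma$, integrate (\ref{besg}) and (\ref{besf}) and apply the Cauchy--Schwarz inequality in $l$. If $\A=V$, take suprema and apply (A). In both cases
$$\Big\|\sum_lf_{l,n}\otimes g_{l,n}\Big\|_\A\le C\lambda_n\|u\|\|v\|.$$
Since $\sum\lambda_n<\infty$, the lemma follows.
\end{proof}

\section{The synthesis theorem for transversal families.}

Put $h=(h_1,\dots,h_k)=t-\varphi(\omega,y)$, and write $h^\alpha$ for monomials in these functions. For $j\ge0$ let
$$\M_j=\{T\in\A^*:\langle T,h^\alpha\Psi\rangle=0\text{ for all }\Psi\in\K\text{ and }|\alpha|=j+1\}.$$
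Clearly $\M_{min}(E)\subset\M_0\subset\M_1\subset\cdots$. Each $\M_j$ lies in $\M_{max}(E)$, since a function in $\K$ whose support misses $E$ is divisible by every power of $|h|^2$.

Let $\mathcal H^s$ denote $s$-dimensional Hausdorff measure. We define $r$ to be the largest integer $j\ge0$ with the following property:
\begin{itemize}
\item if $\A=V$, that $\mathcal H^{2j}(\Omega)>0$;
\item if $\A=\Gamma$, that $\kappa$ is not concentrated on a set of $\mathcal H^{2j}$-measure zero.
\end{itemize}

\begin{theorem}\label{family}
For every transversal family,
$$\M_{min}(E)=\M_0\subsetneq\M_1\subsetneq\dots\subsetneq\M_r=\M_{max}(E).$$
In particular, $E$ is a set of spectral synthesis for $V$ if and only if $\mathcal H^2(\Omega)=0$. It is operator synthetic if and only if $\kappa$ is concentrated on a set of $\mathcal H^2$-measure zero.
\end{theorem}

\begin{proof}
We first show that $\M_0=\M_{min}(E)$. Write $\Psi^\flat(\omega,y)=\Psi(\omega,\varphi(\omega,y),y)$, and choose $\zeta\in C_c^\infty(\R^k)$ equal to $1$ near the closure of the range of $\varphi$. Let $T\in\M_0$ and $\Psi\in\K$. The function $\Psi-\zeta(t)\Psi^\flat$ vanishes on $E$. By Taylor's formula in $t$ it equals $\sum h_i\Psi_i$ with $\Psi_i\in\K$. Thus $\langle T,\Psi\rangle=\langle T,\zeta\Psi^\flat\rangle$.

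Apply this to $S_\e\Psi$, and note that
$$(S_\e\Psi)^\flat(\omega,y)=\chi(y)\int\psi(s)\Psi^\flat(\omega,y+\e s)\,ds.$$
Let $K$ be the closed $\e$-neighborhood of $\supp\chi$. Lemma \ref{fourier} gives
\begin{equation}\label{trace}
|\langle T,S_\e\Psi\rangle|\le C_\e N(\Psi),\qquad
N(\Psi)=\Big\|\int_K|\Psi^\flat(\cdot,y)|\,dy\Big\|,
\end{equation}
where the norm is that of $C(\Omega)$ or of $L_2(\Omega,\kappa)$.

We claim that $N$ is a continuous seminorm on $\A$ which vanishes on all elements that vanish on $E$. For $V$ this is obvious. Let $\A=\Gamma$. By (\ref{trans}) each $\varphi(\omega,\cdot)$ is a submersion. By compactness of $\Omega\times K$, the image of Lebesgue measure on $K$ under this map has a density bounded uniformly in $\omega$. Hence $N(u\otimes v)\le C\|u\|\|v\|$. It also follows that a marginally null set contains $(\omega,\varphi(\omega,y),y)$ only for a null set of pairs $(\omega,y)\in\Omega\times K$. This proves the claim.

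By Lemma \ref{main} and density, (\ref{trace}) holds for all $\Psi\in\A$. If $\Psi$ vanishes on $E$, we obtain
$$\langle T,\chi\Psi\rangle=\lim_{\e\to0}\langle T,S_\e\Psi\rangle=0.$$
Since $\chi$ is arbitrary, $T\in\M_{min}(E)$.

\smallskip
Next we prove that $\M_{max}(E)=\M_r$. This step is of Beurling--Pollard type. Put $j=r+1$, and suppose that $\langle T,h^\alpha\Psi\rangle\ne0$ for some $T\in\M_{max}(E)$, $\Psi\in\K$ and $|\alpha|=j$. If $\A=V$, use (A) to choose $\mu,\nu$ such that $T$ is continuous in the norm of $\Gamma$. In either case, restrict $\mu$ to the projection of $\supp\Psi$ to $X$, and let $\kappa_0$ be the image of this restriction in $\Omega$. Define
$$L(f)=\langle T,f(\omega)h^\alpha\Psi\rangle,\qquad f\in C(\Omega).$$

Let $f$ be supported in the open ball $B(\omega_0,\rho)$. Write $h=\rho(H+H')$, where
$$H=\rho^{-1}\big(t-\varphi(\omega_0,y)\big),\qquad H'=\rho^{-1}\big(\varphi(\omega_0,y)-\varphi(\omega,y)\big).$$
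For $\omega$ in the ball, $H'$ and its derivatives in $y$ are bounded independently of $\omega_0$ and $\rho$. On $E$ we have $H=-H'$. So there is a fixed $b\in C_c^\infty(\R^k)$ such that the support of $(1-b(H))f\Psi$ misses $E$. Therefore
$$L(f)=\rho^j\sum_{\gamma\le\alpha}\binom\alpha\gamma\big\langle T,\ H^\gamma b(H)\cdot fH'^{\,\alpha-\gamma}\Psi\big\rangle.$$
By (C) and Lemma \ref{fourier}, applied in $\Gamma$, we get $|L(f)|\le C\rho^j\|f\|_{L_2(\kappa_0)}$.

Taking a large ball, we see that $L(f)=\int fa\,d\kappa_0$ for some $a\in L_2(\kappa_0)$. Since $L(1)\ne0$, the function $a$ is non-zero. Taking arbitrary balls, we find
$$\int_{B(\omega_0,\rho)}|a|^2d\kappa_0\le C\rho^{2j}.$$
Thus $|a|^2\kappa_0$ is a non-zero measure on $\Omega$ that vanishes on all $\mathcal H^{2j}$-null sets. If $\A=\Gamma$, it is absolutely continuous with respect to $\kappa$. This contradicts the definition of $r$.

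\smallskip
It remains to show that $\M_j\ne\M_{j-1}$ for $1\le j\le r$. There is a non-zero finite positive measure $\kappa'$ on $\Omega$ such that
\begin{equation}\label{frost}
\kappa'(B(\omega,\rho))\le C\rho^{2j}\quad\text{for all }\omega,\rho,
\end{equation}
with $\kappa'\le\kappa$ if $\A=\Gamma$. For $V$ this is Frostman's lemma \cite[Theorem 8.8]{mattila}. For $\Gamma$, recall that the upper $2j$-density of $\kappa$ is infinite only on an $\mathcal H^{2j}$-null set \cite[Theorem 6.9]{mattila}. So for some $C$ the points $\omega$ with $\kappa(B(\omega,\rho))\le C\rho^{2j}$ for all $\rho$ form a set of positive measure. Restrict $\kappa$ to this set.

Take $0\le\chi\in C_c^\infty(Y)$ with $\chi\neq0$, and define
\begin{equation}\label{radon}
\langle R_{i,j},\Psi\rangle=\iint\chi(y)\,(\partial_{t_i}^j\Psi)^\flat(\omega,y)\,dy\,d\kappa'(\omega),\qquad\Psi\in\K.
\end{equation}
On elementary tensors this is the bilinear form of the operator
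$$Ru(y)=\chi(y)\iint(\sqrt{-1}\,\tau_i)^j\,e^{ip_w(y)}\,\hat u(w)\,d\tau\,d\kappa'(\omega).$$
The integral $\|Ru\|_2^2$ is a Hermitian form in $\hat u$. By (\ref{trans}), (\ref{comp}) and integration by parts in $y$, its kernel is at most
$$C_M|\tau|^j|\tau'|^j\big(1+|\tau-\tau'|+|\tau||\omega-\omega'|\big)^{-M}$$
for every $M$. We have $|\tau'|\le(1+|\tau|)(1+|\tau-\tau'|)$, and (\ref{frost}) implies
$$\int(1+|\tau||\omega-\omega'|)^{-2j-1}d\kappa'(\omega')\le C(1+|\tau|)^{-2j}.$$
So the integral of the kernel with respect to $d\tau'\,d\kappa'(\omega')$ is bounded uniformly in $w$. Schur's test gives $\|Ru\|_2\le C\|u\|_{L_2(d\kappa'\,dt)}$.

Since $Ru=R(\zeta u)$, it follows that $R_{i,j}\in\A^*$ in both cases. By Leibniz's rule $R_{i,j}\in\M_j$. On the other hand,
$$\langle R_{i,j},h_i^j\Psi\rangle=j!\iint\chi\Psi^\flat\,dy\,d\kappa',$$
which is not always zero. Hence $R_{i,j}\notin\M_{j-1}$.
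\end{proof}

The next statement has the conclusion of a Beurling--Pollard theorem, but it assumes no smoothness of the functions.

\begin{cor}\label{product}
If $F_0,\dots,F_r$ are multipliers of $\A$ that vanish on $E$, then $F_0\cdots F_r\cdot T=0$ for every $T\in\M_{max}(E)$. No smaller number of factors suffices in general.
\end{cor}

\begin{proof}
Put $\M_{-1}=\{0\}$. We show that $F\cdot\M_j\subset\M_{j-1}$ whenever $F$ vanishes on $E$. Let $T\in\M_j$, $|\alpha|=j$ and $\Psi\in\K$. Choose $\theta\in\K$ with $\theta\Psi=\Psi$. Then $(h^\alpha\Psi)\cdot T\in\M_0=\M_{min}(E)$, so
$$\langle F\cdot T,h^\alpha\Psi\rangle=\langle(h^\alpha\Psi)\cdot T,F\theta\rangle=0.$$
This gives the first statement. For the second, apply $(\theta h_1)^r$ to $R_{1,r}$, where $\theta\in\K$ equals $1$ near the support of $R_{1,r}$.
\end{proof}

\section{Curved submanifolds.}

Now let $X$ and $Y$ be smooth manifolds, equipped with measures that have smooth positive densities. Let $E\subset X\times Y$ be a non-empty closed submanifold of codimension $k\ge1$, and let $N^*E$ be its conormal bundle.

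\begin{definition}\rm
We call $E$ \emph{curved} if the projection $E\to Y$ is a submersion and the projection $N^*E\setminus0\to T^*Y$ is an immersion.
\end{definition}

This is the infinitesimal form of the Bolker condition \cite{gs}. The sections $E^y=\{x:(x,y)\in E\}$ are then manifolds of dimension $d=\dim X-k$. If $\dim X=\dim Y$ and $F$ is real, a hypersurface $F=0$ is curved provided that
$$\det\begin{pmatrix}0&\partial_yF\\ \partial_xF&\partial_x\partial_yF\end{pmatrix}\ne0\quad\text{on }E.$$
One example is $\{(x,y):y-x\in S\}$, where $S\subset\R^n$ has non-zero Gaussian curvature. Another is $\{(x,y):\operatorname{dist}(x,y)=\rho\}$ on any compact Riemannian manifold whose injectivity radius exceeds $\rho>0$.

\begin{theorem}\label{curved}
Let $E$ be curved, with sections of dimension $d$. For both $\A=V$ and $\A=\Gamma$:
\begin{itemize}
\item[(i)] every element of $\A$ that vanishes on $E$ is a limit of functions in $C_c^\infty(X\times Y)$ that vanish on $E$;
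\item[(ii)] the product of any $[d/2]+1$ multipliers vanishing on $E$ annihilates $\M_{max}(E)$, and no smaller number of factors suffices;
\item[(iii)] $E$ is synthetic if and only if $d\le1$.
\end{itemize}
\end{theorem}

\begin{proof}
Near a given point of $E$, choose coordinates $x=(\omega,t)\in\R^d\times\R^k$ and $y$ in which $E$ has the equation $t=\varphi(\omega,y)$. Write $\nabla p_w(y)=B(\omega,y)\tau$. The conormal vector $\tau\cdot d(t-\varphi)$ projects to $(y,-B(\omega,y)\tau)$. So the map $(\omega,\tau)\mapsto B(\omega,y)\tau$ is an immersion for $\tau\ne0$. By homogeneity and compactness of the unit sphere, there is $c>0$ such that at the given point
$$|B\dot\tau+(\partial_{\dot\omega}B)\tau|\ge2c\,(|\dot\tau|+|\tau||\dot\omega|)\quad\text{for all }\tau,\dot\tau,\dot\omega.$$
Now
$$B(\omega,y)\tau-B(\omega',y)\tau'=B(\omega',y)(\tau-\tau')+\big(B(\omega,y)-B(\omega',y)\big)\tau.$$
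Put $\dot\tau=\tau-\tau'$ and $\dot\omega=\omega-\omega'$. If $\omega,\omega',y$ lie in small enough balls, the right side differs from $B\dot\tau+(\partial_{\dot\omega}B)\tau$ by at most $c(|\dot\tau|+|\tau||\dot\omega|)$. This gives (\ref{trans}).

Thus $E$ is locally given by a transversal family in which $\Omega$ is a closed ball and $\kappa$ is Lebesgue measure. In both cases $r=[d/2]$. Statements (ii) and (iii) follow from Theorem \ref{family} and Corollary \ref{product} by a smooth partition of unity. For the negative assertions, take $\kappa'$ in (\ref{radon}) to be Lebesgue measure on a smaller ball.

Finally, suppose that $T$ annihilates the functions in $C_c^\infty(X\times Y)$ that vanish on $E$. Each localization $T'$ of $T$ is then annihilated by multiplication with the smooth functions $h_i$. So $T'\in\M_0=\M_{min}(E)$. The Hahn--Banach theorem gives (i).
\end{proof}

\begin{remark}\rm
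For translation invariant $E$ we recover the theorems of Herz, Schwartz, Varopoulos and Domar for $C^\infty$ hypersurfaces (see Corollary \ref{lie}). We do not recover M\"uller's extension \cite{muller} to hypersurfaces of constant relative nullity, or Guo's bounds \cite{guo} on the smoothness required.
\end{remark}

\begin{remark}\rm
Statement (i) can fail without curvature, even for a non-singular algebraic hypersurface. Let
$$S=\{(z,t)\in\R^3\times\R:t=(|z|^2-1)^3\},\qquad E=\{(x,y):y-x\in S\}.$$
Let $P=\partial_r\sigma\otimes\delta_0$, where $\partial_r\sigma$ is the radial derivative of surface measure on the unit sphere. As in Schwartz's example, $\hat P$ is bounded, so convolution with $P$ is a bounded operator $T$. Since $(t-(|z|^2-1)^3)P=0$, the operator $T$ annihilates all smooth compactly supported functions that vanish on $E$.

However, $t^{1/3}$ belongs locally to $A(\R)$. So some $f\in A(\R^4)$ vanishes on $S$ and equals $|z|^2-1-t^{1/3}$ near $\supp P$. Then $fP=(|z|^2-1)P\ne0$, and therefore $T\notin\M_{min}(E)$.
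\end{remark}

\section{Subanalytic sets.}

Semialgebraic sets, and more generally sets given locally by finitely many real analytic equations and inequalities, are subanalytic. We use the following properties of bounded subanalytic sets \cite{dm}. Their class is stable under finite unions, differences, closures and projections. A bounded set defined by algebraic conditions on the derivatives of a subanalytic manifold belongs to the class. Each such set has a finite decomposition into analytic cells, compatible with a given coordinate projection. Finally, $\dim(\overline Z\setminus Z)<\dim Z$ for every non-empty set $Z$ in the class.

\begin{lemma}\label{generic}
Let $Y\subset\R^m$ be a compact subanalytic set of dimension $p$. If $\A=\Gamma$, let $Y$ be a cube and use Lebesgue measures. Let $E\subset\R^2\times Y$ be compact and subanalytic. Then there is a compact subanalytic set $Y'\subset Y$, with $\dim Y'<p$, such that
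$$\chi\cdot T\in\M_{min}(E)\quad\text{for all }T\in\M_{max}(E)\text{ and }\chi\in C_c(Y\setminus Y').$$
\end{lemma}

\begin{proof}
After removing a compact subanalytic set of smaller dimension from $Y$, we are left with a $p$-dimensional analytic manifold $U$. We work in $\R^2\times U$. There the boundary of $E$ has dimension at most $p+1$. Outside a relatively closed subanalytic set $Z\subset E$ of dimension at most $p$, this boundary is an analytic hypersurface $M$.

Consider three relatively closed subanalytic subsets of $M$:
\begin{itemize}
\item $M_1$, where the $x$-component of the conormal vanishes;
\item $M_2$, where its $y$-component vanishes;
\item $M_3$, where $M$ is not curved.
\end{itemize}
Add their boundaries in $M$ to $Z$. We still have $\dim Z\le p$.

Near each remaining point, $M$ is either curved or has an equation $f(x)=g(y)$. Indeed, inside $M_1$ it has an equation $0=g(y)$, and inside $M_2$ an equation $f(x)=0$. Inside $M_3\setminus(M_1\cup M_2)$, write $M$ as $t=\varphi(\omega,y)$ with $\omega,t\in\R$. Then $\nabla_y\varphi\neq0$, and $\partial_\omega\nabla_y\varphi$ is a multiple of $\nabla_y\varphi$. So the direction of $\nabla_y\varphi$ does not depend on $\omega$. Locally $\varphi(\omega,y)=H(\omega,g(y))$, where $g=\varphi(\omega_0,\cdot)$ and $\partial_2H\ne0$. Solving for $g(y)$ gives an equation $f(\omega,t)=g(y)$.

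We claim that every functional with compact support in $E\setminus Z$ belongs to $\M_{min}(E)$. This is a local statement, and there are three cases.
\begin{itemize}
\item Near an interior point of $E$ it is trivial.
\item If $E$ coincides locally with $M$, it follows from (B), or from the local form of Theorem \ref{curved} with $d=1$.
\item Otherwise $E$ is locally the closed region on one side of $M$. In local coordinates, small translations in a fixed inward direction move the support into the interior of $E$. The translates converge weak* to the given functional.
\end{itemize}

Since $\dim Z\le p$, there is a compact subanalytic set $Y'\supset Y\setminus U$ of dimension less than $p$ with the following property. Locally over $Y\setminus Y'$, the set $Z$ is a finite union of disjoint analytic graphs $x=s_i(y)$. We may assume that $\chi$ is smooth and supported in one such neighborhood.

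Take $b\in C_c^\infty(\R^2)$ equal to $1$ near $0$, and put
$$T_{i,\delta}=\chi(y)\,b\big((x-s_i(y))/\delta\big)\cdot T.$$
For small $\delta$, the functional $\chi\cdot T-\sum_iT_{i,\delta}$ has compact support in $E\setminus Z$, so it lies in $\M_{min}(E)$. By (C), the functionals $T_{i,\delta}$ are bounded. Along a sequence $\delta\to0$ they converge weak* to functionals $T_i$, and $T_i$ is supported in the graph of $s_i$ over $\supp\chi$. This graph is contained in $E$ and is synthetic by (B). Hence $T_i\in\M_{min}(E)$, and so $\chi\cdot T\in\M_{min}(E)$.
\end{proof}

\begin{theorem}\label{plane}
Every closed subanalytic set $E\subset\R^2\times\R^m$ is a set of spectral synthesis for the Varopoulos algebra. It is also operator synthetic for all measures that are absolutely continuous with respect to Lebesgue measure.
\end{theorem}

\begin{proof}
It suffices to treat Lebesgue measures and functionals with compact support. So we may assume that $E$ is a compact subset of $\R^2\times Y$, where $Y$ is a cube. For $\A=V$ we prove the statement for all compact subanalytic $Y$, by induction on $\dim Y$, starting from the empty set.

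Let $T\in\M_{max}(E)$ and take $Y'$ from Lemma \ref{generic}. Choose $\chi_n\in C_c(Y\setminus Y')$ with $0\le\chi_n\le1$, eventually equal to $1$ on each compact subset of $Y\setminus Y'$. Let $T'$ be a weak* cluster point of $(1-\chi_n)\cdot T$. Then $T-T'\in\M_{min}(E)$.

If $\A=\Gamma$, then $T'=0$, because $Y'$ is a null set. If $\A=V$, then $T'$ annihilates $u\otimes v$ whenever $v$ vanishes on $Y'$. So $T'$ is a bimeasure on $\R^2\times Y'$, supported in $E\cap(\R^2\times Y')$. By the induction hypothesis it annihilates every element of $V$ that vanishes on $E$.
\end{proof}

\begin{remark}\rm
By Theorem \ref{curved}, the algebraic set $|x-y|=1$ in $\R^3\times\R^3$ is not synthetic, so the dimension two cannot be increased. Nor can ``subanalytic'' be replaced by ``smooth''. If $S$ is Domar's $C^\infty$ curve of non-synthesis \cite{domar2}, then $\{(x,y):y-x\in S\}$ is not operator synthetic \cite{lt1}.

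We have not been able to decide whether some fixed number of factors, as in Theorem \ref{curved}(ii), suffices for each compact subanalytic set in higher dimensions. Singular measures are covered only to the extent allowed by Theorem \ref{family}.
\end{remark}

\section{Applications to linear operator equations and Fourier algebras.}

Let $F=\sum f_i\otimes g_i$, where $f_i,g_i$ are bounded Borel functions and $\sum\|f_i\|_\infty\|g_i\|_\infty<\infty$. Consider the operator
$$\Delta_F(T)=F\cdot T=\sum M_{g_i}TM_{f_i}$$
on $B(L_2(X),L_2(Y))$. Its \emph{root space} consists of all $T$ with $\|\Delta_F^n(T)\|^{1/n}\to0$. Its \emph{ascent} is the least $n\ge1$ with $\ker\Delta_F^n=\ker\Delta_F^{n+1}$. By \cite[Proposition 4.7]{st2}, the root space equals $\M_{max}(E)$, where $E$ is the null set of $F$.

\begin{cor}\label{ascent}
Let $X,Y$ be compact manifolds, and suppose that the null set $E$ of $F$ is curved, with sections of dimension $d$.
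\begin{itemize}
\item[(i)] The root space of $\Delta_F$ equals $\ker\Delta_F^{[d/2]+1}$.
\item[(ii)] If $F$ is smooth and $dF\ne0$ at some point of $E$, then the ascent of $\Delta_F$ is exactly $[d/2]+1$.
\item[(iii)] If $F$ is smooth and $0$ is a regular value of $F:X\times Y\to\mathbb C$, then the Fuglede equality $\ker\Delta_F=\ker\Delta_{\overline F}$ holds if and only if $\dim X\le3$.
\end{itemize}
\end{cor}

\begin{proof}
Statement (i) follows from Theorem \ref{curved}(ii).

For (ii), put $r=[d/2]$. We may assume $r\ge1$. Use the coordinates of Theorem \ref{curved} near a point of $E$ where $dF\ne0$. There $F_{t_i}\ne0$ for some $i$. Since $(\partial_{t_i}^r(F^r\Psi))^\flat=r!\,(F_{t_i}^r\Psi)^\flat$, formula (\ref{radon}) shows that $\Delta_F^r(R_{i,r})\ne0$.

In (iii) we have $k=2$ and $d=\dim X-2$. If $d\le1$, both kernels equal $\M_{max}(E)$ by (i). If $d\ge2$, put
$$R=F_{t_2}\cdot R_{1,1}-F_{t_1}\cdot R_{2,1}.$$
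By (\ref{radon}), $F\cdot R=0$, while
$$\langle\overline F\cdot R,\Psi\rangle=\iint\chi\,\big((F_{t_2}\overline{F_{t_1}}-F_{t_1}\overline{F_{t_2}})\Psi\big)^\flat\,dy\,d\kappa'.$$
The factor in front of $\Psi$ does not vanish on $E$, because $F_{t_1}$ and $F_{t_2}$ are linearly independent over $\R$. So $\overline F\cdot R\ne0$.
\end{proof}

For a symbol that is H\"older of order $\rho$ in $x$, \cite[Corollary 2]{st3} bounds the ascent by $\lceil\dim X/2\rho\rceil$. This tends to infinity as $\rho\to0$, whereas (i) needs no regularity at all. Part (ii) shows that the bound of \cite{st3} for $\rho=1$ is attained by every smooth real symbol that has $0$ as a regular value and a curved null set.

\begin{cor}
Let $A$ be a normal operator and $\mathbb B$ an $m$-tuple of commuting Hermitian operators, acting on separable Hilbert spaces. Assume that their spectral measures are absolutely continuous with respect to Lebesgue measure on $\mathbb C$ and $\R^m$. Let $F=\sum f_i\otimes g_i$ be as above, and suppose that its zero set is closed and subanalytic. Then the equations
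$$\sum g_i(\mathbb B)Tf_i(A)=0\qquad\text{and}\qquad\sum g_i(\mathbb B)^*Tf_i(A)^*=0$$
have the same solutions, and the solution space is the root space of either equation.
\end{cor}

\begin{proof}
Split both Hilbert spaces into cyclic reducing subspaces, and consider each block of $T$ separately, as in \cite[Corollary 1]{st3}. On a block, the root space is $\M_{max}(E)$, where $E$ is the zero set. By Theorem \ref{plane} it equals $\M_{min}(E)$, which is annihilated by both $F$ and $\overline F$.
\end{proof}

Finally, let $G$ be a Lie group with Lie algebra $\mathfrak g$, and let $A(G)$ be its Fourier algebra. For a closed set $S\subset G$, let $J(S)$ be the closure of the compactly supported functions in $A(G)$ that vanish near $S$. If $S$ is a hypersurface, its \emph{Gauss map} $S\to\mathbb P(\mathfrak g^*)$ sends $s$ to the conormal line at $s$, moved to the identity by right translation.

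\begin{cor}\label{lie}
Let $S$ be a closed smooth hypersurface in an $n$-dimensional Lie group $G$, and suppose that its Gauss map is a local diffeomorphism.
\begin{itemize}
\item[(i)] Every compactly supported $u\in A(G)$ that vanishes on $S$ is a limit of functions in $C_c^\infty(G)$ that vanish on $S$.
\item[(ii)] The product of any $[(n+1)/2]$ such functions $u$ belongs to $J(S)$.
\end{itemize}
Moreover, every closed subanalytic subset of the $ax+b$ group is a set of spectral synthesis for its Fourier algebra.
\end{cor}

\begin{proof}
Put $E=\{(x,y):yx^{-1}\in S\}$. For fixed $y$, the $y$-component of the conormal of $E$ is a right translate of the conormal of $S$ at $yx^{-1}$. Hence $E$ is curved, with $d=n-1$.

We use the following facts from \cite{lt1}. For $u\in A(G)$, the function $u(yx^{-1})$ is a multiplier of $\Gamma(G,G)$. Its action on $A(G)^*=VN(G)\subset B(L_2(G))$ is the usual module action of $u$. An element of $VN(G)$ supported in $S$ is, as an operator, supported in $E$. Note also that $u\cdot T=0$ implies $\langle T,u\rangle=0$ when $u$ has compact support.

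Statement (ii) now follows from Theorem \ref{curved}(ii) and the Hahn--Banach theorem. For (i), let $T\in VN(G)$ annihilate the functions in $C_c^\infty(G)$ that vanish on $S$. The pairing of the operator $T$ with $\Psi\in C_c^\infty(G\times G)$ equals the value of $T$ on the function $s\mapsto\int\Psi(x,sx)\,dx$. This function vanishes on $S$ if $\Psi$ vanishes on $E$. By Theorem \ref{curved}(i), $T\in\M_{min}(E)$. Hence $u\cdot T=0$, and $\langle T,u\rangle=0$.

The $ax+b$ group is analytically diffeomorphic to $\R^2$. If $S$ is a closed subanalytic subset of it, then $E$ is closed and subanalytic. By Theorem \ref{plane}, $u\cdot T=0$ whenever $u$ vanishes on $S$ and $T$ is supported in $S$. The group is amenable, so $A(G)$ has an approximate identity. Therefore $\langle T,u\rangle=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{arv} W. Arveson, Operator algebras and invariant subspaces, Ann. of Math. 100 (1974), 433--532.
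\bibitem{cordoba} A. C\'ordoba, Some remarks on the Littlewood--Paley theory, Rend. Circ. Mat. Palermo (2), Suppl. 1 (1981), 75--80.
\bibitem{domar1} Y. Domar, On the spectral synthesis problem for $(n-1)$-dimensional subsets of $\R^n$, $n\ge2$, Ark. Mat. 9 (1971), 23--37.
\bibitem{domar2} Y. Domar, A $C^\infty$ curve of spectral non-synthesis, Mathematika 24 (1977), 189--192.
\bibitem{dm} L. van den Dries and C. Miller, Geometric categories and o-minimal structures, Duke Math. J. 84 (1996), 497--540.
\bibitem{eks} J. A. Erdos, A. Katavolos and V. S. Shulman, Rank one subspaces of bimodules over maximal abelian selfadjoint algebras, J. Funct. Anal. 157 (1998), 554--587.
\bibitem{gs} V. Guillemin and S. Sternberg, Geometric Asymptotics, Amer. Math. Soc., 1977.
\bibitem{guo} K. Guo, On the spectral synthesis property and its application to partial differential equations, Ark. Mat. 30 (1992), 93--103.
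\bibitem{herz} C. S. Herz, Spectral synthesis for the circle, Ann. of Math. 68 (1958), 709--712.
\bibitem{km} W. Kirsch and D. M\"uller, On the synthesis problem for orbits of Lie groups in $\R^n$, Ark. Mat. 18 (1980), 145--155.
\bibitem{lt1} J. Ludwig and L. Turowska, On the connection between sets of operator synthesis and sets of spectral synthesis for locally compact groups, J. Funct. Anal. 233 (2006), 206--227.
\bibitem{lt2} J. Ludwig and L. Turowska, Growth and smooth spectral synthesis in the Fourier algebras of Lie groups, Studia Math. 176 (2006), 139--158.
\bibitem{mattila} P. Mattila, Geometry of Sets and Measures in Euclidean Spaces, Cambridge Univ. Press, 1995.
\bibitem{muller} D. M\"uller, On the spectral synthesis problem for hypersurfaces of $\R^N$, J. Funct. Anal. 47 (1982), 247--280.
\bibitem{ps} B. D. Park and E. Samei, Smooth and weak synthesis of the anti-diagonal in Fourier algebras of Lie groups, arXiv:0809.2806.
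\bibitem{pes} Y. Peres and W. Schlag, Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions, Duke Math. J. 102 (2000), 193--251.
\bibitem{pisier} G. Pisier, Grothendieck's theorem, past and present, Bull. Amer. Math. Soc. 49 (2012), 237--323.
\bibitem{schwartz} L. Schwartz, Sur une propri\'et\'e de synth\`ese spectrale dans les groupes non compacts, C. R. Acad. Sci. Paris 227 (1948), 424--426.
\bibitem{st1} V. Shulman and L. Turowska, Operator synthesis I. Synthetic sets, bilattices and tensor algebras, J. Funct. Anal. 209 (2004), 293--331.
\bibitem{st2} V. Shulman and L. Turowska, Operator synthesis II. Individual synthesis and linear operator equations, J. Reine Angew. Math. 590 (2006), 143--187.
\bibitem{st3} V. Shulman and L. Turowska, Beurling--Pollard type theorems, arXiv:math/0508165.
\bibitem{tod} I. G. Todorov, Spectral synthesis and masa-bimodules, J. London Math. Soc. 65 (2002), 733--744.
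\bibitem{var1} N. Th. Varopoulos, Spectral synthesis on spheres, Proc. Cambridge Philos. Soc. 62 (1966), 379--387.
\bibitem{var2} N. Th. Varopoulos, Tensor algebras and harmonic analysis, Acta Math. 119 (1967), 51--112.
\end{thebibliography}

\end{document}
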